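\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\SIO}{\mathrm{SIO}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}

\title{The maximal incoherent Kraus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every sufficiently large dimension $d$ the maximal incoherent Kraus rank is exactly $d^4-d^3-d^2+1$ and the maximal strictly incoherent Kraus rank is exactly $d^4-2d^3+1$. The known bounds placed both numbers between $d^2$ and $d^4+1$.
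\end{abstract}

\section{Introduction}

A complex $d\times d$ matrix is \textbf{incoherent} if each column has at most one nonzero entry, and \textbf{strictly incoherent} if the same also holds for each row. An \textbf{incoherent operation} \cite{BCP} is a map
\begin{equation}\label{eq:kraus}
\Phi(X)=\sum_{k=1}^m K_kXK_k^*,\qquad \sum_{k=1}^m K_k^*K_k=I,
\end{equation}
whose Kraus operators $K_k$ can be chosen incoherent. The smallest $m$ for which this can be done is its \textbf{incoherent Kraus rank}. \textbf{Strictly incoherent operations} \cite{WY,Yadin} and their \textbf{strictly incoherent Kraus rank} are defined in the same way. These are two standard classes of free operations in the resource theory of quantum coherence. Let $k_d^{\IO}$ and $k_d^{\SIO}$ be the largest values of the two ranks in dimension $d$.

Without a restriction on their shape, $d^2$ Kraus operators always suffice. Streltsov, Rana, Boes, and Eisert showed that $k_d^{\IO}$ and $k_d^{\SIO}$ lie between $d^2$ and $d^4+1$, gave better upper bounds for small $d$, and asked whether their upper bounds are tight \cite[Theorems~1--2 and Proposition~7]{SRBE}. They found $k_2^{\SIO}=4$. Rana and Lewenstein proved $k_2^{\IO}=4$ \cite{RL}, and Qiao et al.\ proved $k_3^{\IO}\le32$ \cite{Qiao}. To our knowledge, even the order of growth has remained open. The analogous count for sums of sparse rank-one matrices is the factor width rank of \cite{JMP}.

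For the lower bound we use a nonnegative form with finitely many zeros. Bomze, Schachinger, and Ullrich applied this method to the cp-rank \cite{BSU1,BSU2}, and Lavi used it to find the leading term of the maximal cp-rank \cite{Lavi}. For the upper bound we descend through faces, as in \cite{IL}, and count the first-order relations satisfied by the zeros of a nonnegative form; compare \cite[Lemma~4.1]{Lavi}. We construct a form whose zeros satisfy no further relations, so that the two bounds meet.

\begin{theorem}\label{thm:main}
For all sufficiently large $d$,
\begin{equation}\label{eq:main}
\boxed{k_d^{\IO}=d^4-d^3-d^2+1,\qquad k_d^{\SIO}=d^4-2d^3+1.}
\end{equation}
Both expressions are upper bounds for every $d\ge3$.
\end{theorem}

In particular, the bound $d^4+1$ is asymptotically sharp and is never attained. The threshold in our construction is large, and we have not optimized it. The theorem does not give exact values in small dimensions.

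Our upper bound for $k_d^{\IO}$ improves that of \cite{SRBE} for all $d\ge4$; at $d=4$ it is $177$ in place of $257$. For $k_d^{\SIO}$ the improvement starts at $d=6$, with $865$ in place of $1297$. In the remaining dimensions the published bounds are smaller.

Section~2 turns the problem into one about sums of rank-one matrices, and Section~3 proves the upper bound. Section~4 builds the form from lattice points on large spheres. Section~5 finds all linear relations among the outer products of its zeros, and Section~6 restores the normalization in \eqref{eq:kraus}.

\section{Choi matrices and finite zero sets}

Let $d\ge3$, $V=\{1,\ldots,d\}^2$, and $n=d^2$. Elements $i=(r,c)$ of $V$ are \textbf{cells}, and a \textbf{line} is a row or a column of $V$. A \textbf{transversal} is a set with exactly one cell in each column. It is a \textbf{permutation} if it also has one cell in each row. We view $d\times d$ matrices as vectors in $\C^V$. The incoherent matrices form the set $\cZ_{\IO}$ of vectors supported within a transversal. The strictly incoherent ones form the set $\cZ_{\SIO}$ of vectors supported within a permutation.

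For a nonempty closed set $\cZ\subseteq\C^V$ stable under complex scalars, let $C(\cZ)$ be the cone of finite sums
\begin{equation}\label{eq:choi}
J=\sum_{k=1}^m v_kv_k^*,\qquad v_k\in\cZ.
\end{equation}
This cone is closed, since its trace-one section is the convex hull of a compact set. Let $L(\cZ)$ be its real span, with inner product $\operatorname{tr}(JJ')$. The \textbf{length} $\len(J)$ is the smallest $m$ in \eqref{eq:choi}.

Two Kraus families define the same map exactly when they have the same \textbf{Choi matrix} \eqref{eq:choi}. The normalization in \eqref{eq:kraus} becomes
\begin{equation}\label{eq:tp}
\sum_r J_{(r,c),(r,c')}=\delta_{cc'}\qquad(1\le c,c'\le d).
\end{equation}
So $k_d^{\IO}$ and $k_d^{\SIO}$ are the largest lengths subject to \eqref{eq:tp}. In both cases, $J\mapsto XJX^*$ preserves length for every invertible diagonal $X$.

Call two distinct cells \textbf{adjacent} if some $v\in\cZ$ is nonzero at both. Each cell has $q$ neighbors, where $q=d(d-1)$ for $\cZ_{\IO}$ and $q=(d-1)^2$ for $\cZ_{\SIO}$. The space $L(\cZ)$ consists of the Hermitian matrices supported on the diagonal and the adjacent pairs, and has dimension $n(q+1)$. Both numbers in \eqref{eq:main} are equal to
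\begin{equation}\label{eq:target}
n(q-1)+1=\dim L(\cZ)-(2n-1).
\end{equation}

A \textbf{witness} for $\cZ$ is a Hermitian matrix $W$ with $v^*Wv\ge0$ for all $v\in\cZ$. Its \textbf{zeros} form the set $\cZ_W=\{v\in\cZ:v^*Wv=0\}$. The next lemma is the Hermitian version of \cite[Lemma~2.1]{BSU1} and \cite[Lemma~2.1]{Lavi}.

\begin{lemma}[generic length]\label{lem:finite}
If the zeros of a witness $W$ lie in finitely many one-dimensional subspaces, then the matrices of length at least $\dim L(\cZ_W)$ with respect to $\cZ$ are dense in $C(\cZ_W)$.
\end{lemma}

\begin{proof}
If $J\in C(\cZ_W)$, then $\operatorname{tr}(WJ)=0$, so all vectors in any decomposition \eqref{eq:choi} are zeros. Up to scaling, these have only finitely many outer products. The matrices of smaller length therefore lie in finitely many proper subspaces of $L(\cZ_W)$.
\end{proof}

\section{Diagonal scaling and the upper bound}

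A partition of the index set is \textbf{admissible} for $\cZ$ if $X\cZ\subseteq\cZ$ for every diagonal $X$, possibly singular, that is constant on each part. Its graph $\Gamma$ has the parts as vertices, and joins two parts if some $v\in\cZ$ is nonzero on both. Let $\rk\Gamma$ be the number of vertices minus the number of components.

\begin{lemma}[facial descent]\label{lem:descent}
For every admissible partition, each $J\in C(\cZ)$ satisfies
\begin{equation}\label{eq:descent}
\len(J)\le\dim L(\cZ)-2\rk\Gamma.
\end{equation}
The inequality is strict on the relative boundary of $C(\cZ)$.
\end{lemma}

\begin{proof}
Induct on the dimension of $L=L(\cZ)$, the case $L=0$ being trivial. Subtracting a nonnegative multiple of one generator takes any $J$ to the relative boundary. It is therefore enough to prove the last assertion.

Write $J_{ab}$ for the block indexed by parts $a,b$. Conjugation by $X$ multiplies it by $x_a\bar x_b$, and these monomials are linearly independent. Hence $L$ is the orthogonal sum of subspaces $L_{aa}$, supported on one diagonal block, and subspaces $L_{ab}$, supported on two opposite blocks. For $a\ne b$, the $(a,b)$ blocks of $L_{ab}$ form a complex vector space. It is nonzero exactly when $ab$ is an edge of $\Gamma$.

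Let $J$ be a relative boundary point. There is a nonzero witness $W\in L$ with $\operatorname{tr}(WJ)=0$. Join distinct parts $a,b$ when $W_{ab}\ne0$. By admissibility, the restriction of $W$ to each component of this subgraph of $\Gamma$ is again a witness. Each restriction is then orthogonal to $J$. We may thus assume that $W$ is supported on one component $S$, consisting of $m+1$ parts.

Every $a\in S$ has $W_{aa}\ne0$. Suppose otherwise, restrict $v\in\cZ$ to $a\cup b$, and multiply $v_a$ by arbitrary complex numbers. Nonnegativity gives $v_a^*W_{ab}v_b=0$. As $W\in L$, this forces $W_{ab}=0$ for every $b$, which is impossible.

We have $J\in C(\cZ_W)$. For a zero $v$, the function $s\mapsto(e^{sX}v)^*W(e^{sX}v)$ is minimal at $s=0$. So $L(\cZ_W)$ is orthogonal to all matrices $X^*W+WX\in L$. Their blocks are $(\bar x_a+x_b)W_{ab}$, and these all vanish only when $x$ is an imaginary constant on $S$. These matrices therefore form a real space of dimension $2m+1$, supported on $S\times S$.

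Merging the parts of $S$ gives a partition admissible for $\cZ_W$. Its graph $\Gamma'$ arises from $\Gamma$ by contracting $S$ and then deleting some number $e$ of edges. Each deleted edge gives a further nonzero $L_{ab}$, with $a\ne b$ not both in $S$, that is orthogonal to $L(\cZ_W)$. Consequently
\[
\dim L(\cZ_W)\le\dim L-(2m+1)-2e,\qquad \rk\Gamma'\ge\rk\Gamma-m-e.
\]
The induction hypothesis gives $\len(J)\le\dim L-2\rk\Gamma-1$.
\end{proof}

\begin{proposition}[upper bound]\label{prop:upper}
For $\cZ=\cZ_{\IO}$ or $\cZ_{\SIO}$, every $J\in C(\cZ)$ has length at most $n(q-1)+1$. If equality holds, all diagonal entries of $J$ are positive.
\end{proposition}

\begin{proof}
Use the partition into single cells. Nonadjacent cells have at least two common neighbors, so $\Gamma$ is connected and stays connected when a cell $i$ is deleted. Lemma~\ref{lem:descent} on $V\setminus\{i\}$ bounds the length of any matrix with zero $(i,i)$ entry by
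\begin{equation}\label{eq:deleted}
n(q+1)-(2q+1)-2(n-2)=n(q-1)+3-2q.
\end{equation}
Since $q\ge4$, this proves the second assertion.

Write $J=te_ie_i^*+\sum_kv_kv_k^*$ with $t\ge0$ as large as possible. The sum lies on the relative boundary, so we can choose it with at most $n(q-1)+1$ terms. Let $E=\{k:v_k(i)\ne0\}$. If $|E|\le q$, apply \eqref{eq:deleted} to the terms outside $E$. This gives $\len(J)\le n(q-1)+4-q$, which suffices.

If $|E|>q$, there is a nonzero $(z_k)_{k\in E}$ with $\sum_{k\in E}z_k\overline{v_k(j)}=0$ for all $q$ neighbors $j$ of $i$. Replace $v_k$ by $v_k+sz_ke_i$ for $k\in E$. These vectors stay in $\cZ$, and only the $(i,i)$ entry of the sum changes. That entry tends to infinity with $s$. For some $s\ge0$ it has increased by exactly $t$, and the term $te_ie_i^*$ can be dropped.
\end{proof}

\section{A witness with finitely many zeros}

From now on $d$ is sufficiently large, and implied constants are absolute. Identify $\R^4$ with the Hermitian $2\times2$ matrices, and give it the \textbf{Lorentz form}:
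\[
x=\begin{pmatrix}x_0+x_3&x_1-\mathrm ix_2\\x_1+\mathrm ix_2&x_0-x_3\end{pmatrix},
\qquad
\langle x,y\rangle=x_0y_0-x_1y_1-x_2y_2-x_3y_3.
\]
Then $\langle x,x\rangle=\det x$, and the vectors with $\det x=0$ form the \textbf{null cone}. We use two elementary facts about a nonzero $u\in\C^2$. If $\psi$ spans the kernel of $uu^*$, then
\begin{equation}\label{eq:null}
\langle y,uu^*\rangle=0\iff\psi^*y\psi=0.
\end{equation}
Also, for $w\in\C^2$,
\begin{equation}\label{eq:imag}
uw^*+wu^*=0\iff w\in\mathrm i\R u.
\end{equation}

Fix
\[
\kappa=\lfloor d^{3/4}\rfloor,\qquad
\varepsilon=\sqrt{\frac8{\kappa(2\kappa+1)(3\kappa+1)}},\qquad
\ell=3\lceil\sqrt d\,\rceil.
\]
The \textbf{layer} $Q(a,b;h)\subset\R^3$ consists of the eight points $(\pm a,\pm b,h)$ and $(\pm b,\pm a,h)$. Columns $1,\ldots,9$ are \textbf{special}. To the special column $c$ assign the layers
\[
Q(5,y;h),\qquad Q(3,y;h+(2\kappa+1)\varepsilon),\qquad Q(1,y;h+(3\kappa+1)\varepsilon),
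\]
where $y$ is the $c$th prime greater than $5$ and
\[
h=\frac8{(2\kappa+1)\varepsilon}-\frac{(2\kappa+1)\varepsilon}2.
\]
Their squared heights are $h^2$, $h^2+16$, and $h^2+24$.

The other columns are \textbf{ordinary}. Give them distinct pairs $(a,b)$ of odd integers with $3\le a\le\ell$ and $2\ell\le b\le3\ell$; there are more than $d$ such pairs. To the column with pair $(a,b)$ assign
\[
Q(1,b;h),\qquad Q(1,a;h+\varepsilon),\qquad h=\frac{b^2-a^2-\varepsilon^2}{2\varepsilon}.
\]

In both cases all points $z$ assigned to column $c$ have the same Euclidean norm $\rho_c$. Let $\Omega_c$ be the set of null vectors $(\rho_c,z)$. It spans $\R^4$, and differences of its elements lie in the lattice
\[
\Lambda=\{0\}\times2\mathbb Z\times2\mathbb Z\times\varepsilon\mathbb Z.
\]
The \textbf{size} of $(0,2k_1,2k_2,\varepsilon k_3)$ is $\max|k_\alpha|$. These differences have size $O(\kappa)$.

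The heights are positive, of order $d^{3/8}$ in special columns and of order $d^{17/8}$ in ordinary ones. Using $x_0-x_3=(x_1^2+x_2^2)/(x_0+x_3)$, we obtain
\begin{equation}\label{eq:small}
\sum_c\max_{x\in\Omega_c}(x_0-x_3)=O(d^{-1/8}).
\end{equation}

\begin{lemma}[layer geometry]\label{lem:layers}
Vectors from different sets $\Omega_c$ are not proportional. A quadratic form vanishing on $\Omega_c$ for one special $c$ vanishes on the null cone. So does a cubic form vanishing on every $\Omega_c$.
\end{lemma}

\begin{proof}
Each pair $(x_1,x_2)$ is a primitive integer vector and $x_0>0$, so proportional vectors are equal. The height distinguishes special from ordinary columns. In a special column, $(x_1,x_2)$ determines $y$. In an ordinary column it determines one of $a,b$, and the height then determines the other.

Divide by $x_0$ to pass to the unit sphere. A form of degree $s\le3$ that vanishes on a layer has eight zeros on a horizontal circle, so it vanishes on that circle. If it vanishes on $s+1$ such circles, it has $2s+2$ zeros on each great circle through the poles, and hence vanishes on the sphere. A special column supplies three circles. An ordinary column supplies a fourth, closer to the pole.
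\end{proof}

For each $p\in\Omega_c$ fix $u(p)\in\C^2$ with $u(p)u(p)^*=p$. The vectors $\pm u(p)$ are the \textbf{labels} of column $c$. We shall give each cell $i$ a label $u_i$ of its column. Put $p_i=u_iu_i^*$, and define the \textbf{charge} of $\lambda\in\R^V$ to be $p(\lambda)=\sum_i\lambda_ip_i$. Sets of cells are identified with their indicator vectors.

For $r\ne r'$ and $c\ne c'$, a \textbf{switch} is the vector equal to $-1$ at its \textbf{old cells} $(r,c),(r',c')$, to $+1$ at $(r',c),(r,c')$, and to zero elsewhere. Its charge lies in $\Lambda$ and has size $O(\kappa)$. A \textbf{block} is a switch with $r=c=2k-1$ and $r'=c'=2k$, for some $k\ge6$, whose charge is of one of the eight kinds
\begin{equation}\label{eq:kinds}
(0,\pm2,0,0),\qquad(0,0,\pm2,0),\qquad(0,0,\pm(b-a),\pm\varepsilon).
\end{equation}
Here $(a,b)$ belongs to column $2k-1$. The first four kinds are \textbf{horizontal}, and the other four are \textbf{vertical}.

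\begin{lemma}[choice of labels]\label{lem:labels}
For an absolute constant $\delta>0$, the labels can be chosen with the following properties.
\begin{enumerate}
\item[(a)] Any two prescribed labels in two distinct columns occur together in at least $\delta d$ rows.
\item[(b)] For any two rows, there are at least $\delta d$ disjoint quadruples of columns on which the vectors $p_i$ of the two rows agree and form a basis of $\R^4$.
\item[(c)] There are at least $\delta d$ blocks of each kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly; a column has at most $48$. For (b), fix $\lfloor d/4\rfloor$ disjoint quadruples. Each admits a basis with one vector per column, because every $\Omega_c$ spans $\R^4$. For (c), every charge in \eqref{eq:kinds} is a difference of two elements of $\Omega_{2k-1}$, and the two labels in column $2k$ may be equal. Thus each of the $O(d^2)$ counts in the statement is a sum of at least $d/5$ independent indicators whose probabilities are bounded below. Hoeffding's inequality and a union bound finish the proof.
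\end{proof}

Fix such labels. For $t\in\{\pm1\}^3$ put
\[
M_t=\bigl(\sqrt{2+\varepsilon^2/4},\ t_1,\ t_2,\ t_3\varepsilon/2\bigr).
\]
These eight null vectors span $\R^4$. Let $\psi_t$ span $\ker M_t$. With $f_0$ the identity permutation, define
\begin{equation}\label{eq:W}
N=M_{(1,1,1)}-p(f_0),\qquad M(f)=N+p(f),\qquad W_{ij}=\delta_{ij}+u_i^*N^{-1}u_j.
\end{equation}
The upper diagonal entry of $N$ is negative, and the lower one is positive by \eqref{eq:small}. So $N$ is invertible, with one eigenvalue of each sign. A transversal $f$ has \textbf{type} $t$ if $M(f)=M_t$.

\begin{proposition}[zeros of the witness]\label{prop:zeros}
The matrix $W$ is a witness for $\cZ_{\IO}$. Its zeros are the multiples of the vectors
\begin{equation}\label{eq:zeros}
v^f_i=u_i^*\psi_t\quad(i\in f),\qquad v^f_i=0\quad(i\notin f),
\end{equation}
where $f$ is a transversal of some type $t$. Its zeros in $\cZ_{\SIO}$ are obtained by taking $f$ to be a permutation.
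\end{proposition}

\begin{proof}
Every transversal has $M(f)\in M_{(1,1,1)}+\Lambda$. The last three coordinates of $M(f)$ are therefore odd multiples of $1$, $1$, and $\varepsilon/2$. So $M(f)$ has positive trace and nonpositive determinant, and is singular exactly when $f$ has a type.

Let $U$ have columns $u_i$, $i\in f$, and let $W_f$ be the principal submatrix of $W$ on $f$. The two Schur complements in
\[
\begin{pmatrix}I&U^*\\U&-N\end{pmatrix}
\]
are $-M(f)$ and $W_f$. Hence $I\oplus(-M(f))$ and $W_f\oplus(-N)$ are congruent. Each of $-M(f)$ and $-N$ has exactly one negative eigenvalue. It follows that $W_f$ is positive semidefinite, with the same nullity as $M(f)$. If $f$ has type $t$, then
\begin{equation}\label{eq:Uv}
\sum_iv^f_iu_i=UU^*\psi_t=-N\psi_t\ne0.
\end{equation}
Thus $v^f\ne0$ and $W_fv^f=0$.
\end{proof}

A \textbf{move} is a sum of at most $d^{4/5}$ switches, no two on a common line, all but at most one of which are blocks. It is \textbf{balanced} if its charge is zero. Two cells, sets, or vectors in $\R^V$ are \textbf{separated} if no line meets both of their supports.

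\begin{lemma}[completion]\label{lem:completion}
Let $t\in\{\pm1\}^3$.
\begin{enumerate}
\item[(a)] Every element of $\Lambda$ of size $O(\kappa)$ is the total charge of $O(\kappa)$ distinct blocks avoiding any $O(d^{4/5})$ prescribed lines.
\item[(b)] If $\sigma,\tau$ are separated balanced moves, possibly zero, there is $f$ such that $f$, $f+\sigma$, $f+\tau$, and $f+\sigma+\tau$ are permutations of type $t$.
\item[(c)] Any two distinct cells in one row lie in a transversal of type $t$ in which no other pair shares a row.
\end{enumerate}
\end{lemma}

\begin{proof}
A line meets at most one block, so at least $\delta d/2$ blocks of each kind are available in (a). First obtain the last coordinate using vertical blocks. Choose the signs of $b-a$ successively so that the sum of the other coordinates stays in $[-3\ell,3\ell]$. Then correct those coordinates with horizontal blocks.

For (b), let $E$ be the set of at most eight row and column indices of the switches in $\sigma,\tau$ that are not blocks. The blocks of $\sigma,\tau$ use no index in $E$. Extend the old cells of the other switches to a permutation of $E$, and use the identity outside $E$. The resulting permutation $f_1$ contains all old cells of $\sigma,\tau$, and $M_t-M(f_1)$ has size $O(\kappa)$. Add blocks supplied by (a), avoiding the indices in $E$ and the lines of $\sigma,\tau$.

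For (c), let the cells be $(r,c),(r,c')$. Put them in place of $(c,c),(c',c')$ in $f_0$. If $r\notin\{c,c'\}$, also replace $(r,r)$ by $(c,r)$. Then apply (a) in the same way.
\end{proof}

\section{The span of the zeros}

Let $\mathfrak c$ be the space of linear maps $A:\R^4\to\R^4$ such that $\langle Ax,x\rangle=0$ on the null cone. These are the sums of a scalar and a map that is skew for the Lorentz form, so $\dim\mathfrak c=7$. By \eqref{eq:null}, it contains the maps
\begin{equation}\label{eq:conformal}
x\longmapsto Zx+xZ^*,\qquad Z\in\C^{2\times2}.
\end{equation}
Such a map vanishes only if $Z$ is an imaginary scalar. Hence these maps make up all of $\mathfrak c$. For a family $G_j\in\R^4$, write $G(\lambda)=\sum_j\lambda_jG_j$.

\begin{lemma}[linear relations]\label{lem:linear}
Delete at most $4d^{4/5}$ lines, including at most eight special columns. On the remaining cells let $G_j\in\R^4$ satisfy $\langle G_j,p_j\rangle=0$. Suppose $G(\sigma)=0$ for every balanced move $\sigma$ on these cells. Then there is $A\in\mathfrak c$ with $G_j=Ap_j$ for all remaining $j$.
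\end{lemma}

\begin{proof}
All cells and switches below avoid the deleted lines. Two horizontal blocks of opposite charge form a balanced move. So there is a linear map $A_0$ on the $(x_1,x_2)$-plane with
\begin{equation}\label{eq:A0}
G(\sigma)=A_0p(\sigma)
\end{equation}
for every horizontal block. Any two vertical blocks with opposite last coordinates can be completed to a balanced move by $O(\ell)$ horizontal blocks. Hence $A_0$ extends linearly to $\{x_0=0\}$ so that \eqref{eq:A0} holds for every block. By Lemma~\ref{lem:completion}(a), it then holds for every switch.

Extend $A_0$ linearly to $\R^4$ in any way. The array $G_j-A_0p_j$ vanishes on all switches, so it has the form $\alpha_r+\beta_c$ at $j=(r,c)$. If rows $r,r'$ have the same vector $p$ in some column, then $\langle\alpha_r-\alpha_{r'},p\rangle=0$. Lemma~\ref{lem:labels}(b) now shows that $\alpha_r$ is constant. Since $x_0=\rho_c$ on $\Omega_c$, we can write $G_j=A_cp_j$ in column $c$, with linear maps $A_c$ that agree on $\{x_0=0\}$.

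By Lemma~\ref{lem:labels}(a), every element of $\Omega_c$ still occurs in column $c$. Let $A$ be the map of a remaining special column. Lemma~\ref{lem:layers} gives $A\in\mathfrak c$. For any $c$ we have $(A_c-A)x=x_0w$ with $w$ orthogonal to $\Omega_c$. Thus $w=0$.
\end{proof}

Let $H$ be a Hermitian matrix with $(v^f)^*Hv^f=0$ for every permutation $f$ that has a type. For separated cells define
\begin{equation}\label{eq:P}
P_{ij}=H_{ij}u_iu_j^*+H_{ji}u_ju_i^*\in\R^4.
\end{equation}
Then $P_{ij}=P_{ji}$, and $\langle P_{ij},p_i\rangle=0$ by \eqref{eq:null}. The labels $u_i,u_j$ are linearly independent by Lemma~\ref{lem:layers}, so $P_{ij}$ determines $H_{ij}$ by \eqref{eq:imag}.

\begin{lemma}[quadratic relations]\label{lem:quadratic}
There are linear maps $A_i:\R^4\to\R^4$ such that
\begin{equation}\label{eq:AA}
P_{ij}=A_ip_j+A_jp_i
\end{equation}
for all separated $i,j$.
\end{lemma}

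\begin{proof}
Write $P(\lambda,\mu)=\sum_{i,j}\lambda_i\mu_jP_{ij}$. For a permutation of type $t$,
\[
0=(v^f)^*Hv^f=\psi_t^*\Bigl(\sum_{i\in f}H_{ii}p_i+\sum_{\{i,j\}\subseteq f,\ i\ne j}P_{ij}\Bigr)\psi_t.
\]
Let $\sigma,\tau$ be separated balanced moves. The alternating sum of this equation over the four permutations of Lemma~\ref{lem:completion}(b) gives $\langle P(\sigma,\tau),M_t\rangle=0$. The $M_t$ span $\R^4$, so $P(\sigma,\tau)=0$.

Call $\lambda\in\R^V$ a \textbf{dependency} if $p(\lambda)=0$. Apply Lemma~\ref{lem:linear} to $G_j=P(\sigma,e_j)$, deleting the lines of $\sigma$. At most two of them are special columns. We obtain $P(\sigma,\lambda)=0$ for every dependency $\lambda$ separated from $\sigma$. Next fix a dependency $\lambda$ on at most eight cells, and apply the lemma to $G_i=P(e_i,\lambda)$. It gives
\begin{equation}\label{eq:dep}
P(\lambda,\mu)=0
\end{equation}
for all separated dependencies on at most eight cells each.

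We now extend $P$ to all pairs of cells. A \textbf{frame} is a set of four cells whose vectors $p_i$ form a basis. By Lemma~\ref{lem:labels}(b), there are frames avoiding any bounded set of lines. For a frame $E$ not containing $i$, let $\lambda_{i,E}$ be the dependency on $E\cup\{i\}$ with coefficient $1$ at $i$. Given $i,j$, possibly equal, choose frames $E,E'$ separated from each other and from $i,j$. Define $P_{ij}$ by
\begin{equation}\label{eq:extend}
P(\lambda_{i,E},\lambda_{j,E'})=0;
\end{equation}
all other terms of this equation are already defined. By \eqref{eq:dep}, the value for separated $i,j$ is unchanged. Replacing $E$ changes $\lambda_{i,E}$ by a dependency on at most eight cells, separated from $E'\cup\{j\}$, so it does not affect the value. The same is true of $E'$, and any two choices are linked through a pair of frames separated from both. The extension is thus well defined and symmetric.

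Let $\lambda,\mu$ be any dependencies on at most five cells each. Choose $E,E'$ separated from each other and from $\lambda,\mu$. Then $\lambda=\sum_i\lambda_i\lambda_{i,E}$, since the difference is a dependency on a frame, and likewise for $\mu$ and $E'$. So \eqref{eq:extend} gives $P(\lambda,\mu)=0$. Dependencies on at most five cells span $\ker p$, and hence $P$ vanishes on $\ker p\times\ker p$. If $\Pi$ is a projection of $\R^V$ with kernel $\ker p$, it follows that
\[
P_{ij}=P(e_i-\tfrac12\Pi e_i,\Pi e_j)+P(e_j-\tfrac12\Pi e_j,\Pi e_i).
\]
Since $\Pi e_j$ is a linear function of $p_j$, this has the form \eqref{eq:AA}.
\end{proof}

\begin{lemma}[normal form]\label{lem:normal}
There are $y_i\in\C^2$ with $H_{ij}=y_i^*u_j+u_i^*y_j$ for all separated $i,j$.
\end{lemma}

\begin{proof}
We first arrange that $A_i\in\mathfrak c$. Pairing \eqref{eq:AA} with $p_i$ gives
\begin{equation}\label{eq:orth}
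\langle A_ip_j,p_i\rangle+\langle A_jp_i,p_i\rangle=0\qquad(i,j\text{ separated}).
\end{equation}
Let $\lambda$ be a dependency on at most five cells. By \eqref{eq:orth}, the quadratic form of $\sum_j\lambda_jA_j$ vanishes at $p_i$ for every $i$ separated from $\lambda$. These $p_i$ include a special $\Omega_c$, so $\sum_j\lambda_jA_j\in\mathfrak c$. Consequently there is a linear map $S:\R^4\to\operatorname{End}(\R^4)$ with $A_j-S(p_j)\in\mathfrak c$ for all $j$.

For fixed $i$, the vectors $p_j$ in \eqref{eq:orth} span $\R^4$. Hence
\[
\langle A_ix,p_i\rangle+\langle S(x)p_i,p_i\rangle=0\qquad(x\in\R^4).
\]
At $x=p_i$ the two terms are equal, so both vanish. By Lemma~\ref{lem:layers}, the cubic $\langle S(x)x,x\rangle$ vanishes on the null cone. It therefore equals $l(x)\langle x,x\rangle$ for a linear form $l$. Subtracting $l(x)I$ from $S(x)$ makes it identically zero.

Put $s(x;y,z)=\frac12(\langle S(x)y,z\rangle+\langle S(x)z,y\rangle)$. Differentiating $s(y;y,y)=0$ gives $s(x;y,y)+2s(y;x,y)=0$. Define an alternating bilinear map $T$ by
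\[
\langle T(x,y),z\rangle=\tfrac23\bigl(s(x;y,z)-s(y;x,z)\bigr).
\]
Then $\langle T(x,y),y\rangle=\langle S(x)y,y\rangle$, so $S(x)-T(x,\cdot)\in\mathfrak c$. Replace $A_i$ by $A_i-T(p_i,\cdot)$. This puts $A_i$ in $\mathfrak c$, and it preserves \eqref{eq:AA} because $T$ is alternating.

Now \eqref{eq:orth} says that $\langle A_ix,p_i\rangle=0$ for all $x$. Represent $A_i$ by $Z_i$ as in \eqref{eq:conformal}, and let $\psi$ span $\ker p_i$. By \eqref{eq:null} we have $\psi\psi^*Z_i+Z_i^*\psi\psi^*=0$, so $Z_i^*\psi\in\mathrm i\R\psi$ by \eqref{eq:imag}. After adding an imaginary scalar to $Z_i$, we may assume $\psi^*Z_i=0$. Then $Z_i=u_iy_i^*$ for some $y_i$. Substitute this in \eqref{eq:AA} and compare with \eqref{eq:P}.
\end{proof}

\begin{proposition}[dimension of the span]\label{prop:span}
For $\cZ=\cZ_{\IO}$ and for $\cZ=\cZ_{\SIO}$,
\[
\dim L(\cZ_W)\ge n(q-1)+1.
\]
\end{proposition}

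\begin{proof}
With $H$ and $y_i$ as above, put
\[
D_i=H_{ii}-y_i^*u_i-u_i^*y_i,\qquad w_i=Ny_i-\tfrac12D_iu_i,\qquad G_i=u_iw_i^*+w_iu_i^*.
\]
For a permutation of type $t$, Lemma~\ref{lem:normal} and \eqref{eq:Uv} give
\begin{equation}\label{eq:G}
0=(v^f)^*Hv^f=-\psi_t^*G(f)\psi_t.
\end{equation}
By Lemma~\ref{lem:completion}(b), $G(\sigma)$ is orthogonal to every $M_t$ for each balanced move $\sigma$, and so it vanishes. Also $\langle G_i,p_i\rangle=0$. Lemma~\ref{lem:linear} gives a single matrix $Z$ with $G_i=Zp_i+p_iZ^*$ for all $i$.

Since $p(f)=M_t-N$, equation \eqref{eq:G} becomes $\psi_t^*(ZN+NZ^*)\psi_t=0$ for all $t$. Thus $ZN+NZ^*=0$, or equivalently $N^{-1}Z+Z^*N^{-1}=0$. By \eqref{eq:imag}, $w_i-Zu_i\in\mathrm i\R u_i$. Hence $y_i=N^{-1}(Z+\xi_iI)u_i$ for complex numbers $\xi_i$ with $2\operatorname{Re}\xi_i=D_i$. The terms containing $Z$ cancel in $y_i^*u_j+u_i^*y_j$, leaving
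\begin{equation}\label{eq:torus}
H_{ij}=(\bar\xi_i+\xi_j)W_{ij}
\end{equation}
whenever $i,j$ are equal or separated. Adding an imaginary constant to $\xi$ does not change the right side. So for $\cZ_{\SIO}$ the orthogonal complement of $L(\cZ_W)$ in $L(\cZ)$ has dimension at most $2n-1$. By \eqref{eq:target}, this is the assertion.

For $\cZ_{\IO}$, suppose that $(v^f)^*Hv^f=0$ for every transversal with a type. The matrix $((\bar\xi_i+\xi_j)W_{ij})$ has the same property, because $W_fv^f=0$. Let $H'$ be the difference of the two matrices. For distinct cells $i,j$ in one row, Lemma~\ref{lem:completion}(c) gives
\begin{equation}\label{eq:collision}
\psi_t^*(H'_{ij}u_iu_j^*+H'_{ji}u_ju_i^*)\psi_t=0\qquad\text{for all }t.
\end{equation}
The matrix in parentheses is therefore zero, and \eqref{eq:imag} gives $H'_{ij}=0$. So \eqref{eq:torus} holds for all adjacent pairs, and the same count applies.
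\end{proof}

\section{Trace preservation and the lower bound}

For a Hermitian matrix $J$ indexed by $V$, collect the off-diagonal sums of \eqref{eq:tp} in
\[
\Theta(J)=\Bigl(\sum_rJ_{(r,c),(r,c')}\Bigr)_{c<c'}\in\C^{\binom d2}.
\]
This map vanishes on $C(\cZ_{\SIO})$. For incoherent operations we make it vanish by diagonal scaling.

\begin{lemma}[normalization]\label{lem:tp}
Let $\cZ=\cZ_{\IO}$. There is a nonempty open subset of $L(\cZ_W)$, contained in $C(\cZ_W)$, each of whose elements $J'$ satisfies $\Theta(XJ'X^*)=0$ for some invertible diagonal $X$.
\end{lemma}

\begin{proof}
Call $J_{(r,c),(r,c')}$, for $c<c'$, a \textbf{row entry} of $J$. For the transversal in Lemma~\ref{lem:completion}(c) through cells $i,j$, the only possibly nonzero row entry of $v^f(v^f)^*$ is
\[
(u_i^*\psi_t)\overline{(u_j^*\psi_t)}.
\]
As $t$ varies, these numbers span $\C$ over $\R$, by the argument following \eqref{eq:collision}. Hence the row entries of an element of $L(\cZ_W)$ can be prescribed arbitrarily.

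For fixed $c,c'$, Lemma~\ref{lem:labels}(a) gives two rows with labels $(u,u')$ and $(u,-u')$ in these columns. They produce these numbers with both signs. Thus $\Theta$ maps $C(\cZ_W)$ onto $\C^{\binom d2}$. A linear map sends the relative interior of a convex set onto the relative interior of its image. So some relative interior point $J$ of $C(\cZ_W)$ has $\Theta(J)=0$.

For each $c$, let $B_c$ be the $d\times(d-1)$ matrix with entries $J_{(r,c),(r,c')}$, indexed by $r$ and $c'\ne c$. As $J$ varies in $L(\cZ_W)\cap\ker\Theta$, it runs through all matrices with zero column sums. After a small perturbation in this space, every $B_c$ has rank $d-1$.

The derivative of $X\mapsto\Theta(XJX^*)$ at $X=I$ is
\[
\xi\longmapsto\Bigl(\sum_r(\xi_{rc}+\bar\xi_{rc'})J_{(r,c),(r,c')}\Bigr)_{c<c'}.
\]
A real linear functional on the target is given by a Hermitian $d\times d$ matrix $Y$ with zero diagonal. It annihilates the image exactly when
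\[
\sum_{c'\ne c}J_{(r,c),(r,c')}Y_{c'c}=0\qquad\text{for all }r,c.
\]
The ranks of the $B_c$ force $Y=0$, so the derivative is onto. The implicit function theorem gives the required $X$ for every $J'$ near $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives the upper bounds for $d\ge3$. Let $d$ be large, and let $\cZ$ be either of the two sets. By Lemma~\ref{lem:finite} and Propositions~\ref{prop:zeros} and~\ref{prop:span}, the matrices of length $n(q-1)+1$ are dense in $C(\cZ_W)$. There is therefore a matrix $J\in C(\cZ)$ of this length with $\Theta(J)=0$. For $\cZ_{\SIO}$ the last condition is automatic, and for $\cZ_{\IO}$ we use Lemma~\ref{lem:tp}. The diagonal of $J$ is positive by Proposition~\ref{prop:upper}. Scaling the cells of each column $c$ by $(\sum_rJ_{(r,c),(r,c)})^{-1/2}$ gives \eqref{eq:tp} without changing the length. The resulting operations attain the values in \eqref{eq:main}.
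\end{proof}

\end{document}
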